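\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^\N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\od}{\mathfrak{od}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\as}{\subseteq^*}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
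\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sr}[2]{{\txt{$#1$\\$#2$}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{$\tau$-covers and the $o$-diagonalization number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $o$-diagonalization number $\od$ can be strictly greater than
$\cov(\cM)$, answering a question of Mildenberger, Shelah, and Tsaban. We also
decide $50$ of the $52$ implications that remained open among the selection
properties involving $\tau$-covers, and show that the other two hold in the
Miller model. In particular, $\sone(\Omega,\Tau)$ is the $\gamma$-property,
whereas under the Continuum Hypothesis there is a set of reals that is not
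Hurewicz, although each of its open $\omega$-covers contains a $\tau$-cover.
\end{abstract}

\maketitle

\section{Introduction}

The notion of a $\tau$-cover arose as a topological counterpart of the tower
number \cite{tau}. Adding it to Scheepers' scheme of selection principles
\cite{coc1,tautau} produces a diagram of $22$ properties. This paper concerns the
implications among these properties, and the one critical cardinality in the
diagram that has not been identified with a classical cardinal.

Throughout, $X$ is a \emph{set of reals}, that is, a zero-dimensional separable
metrizable space. Covers are countable and open, and $X$ is not one of their
members. A cover $\cU$ is:
\begin{enumerate}
\item an \emph{$\omega$-cover} if every finite subset of $X$ lies in a member of $\cU$;
\item a \emph{$\tau$-cover} if the sets $\{U\in\cU : x\in U\}$, $x\in X$, are
infinite and pairwise comparable under $\as$ (inclusion modulo finite sets);
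\item a \emph{$\gamma$-cover} if it is infinite and these sets are all cofinite in $\cU$.
\end{enumerate}
The classes of these covers are $\Omega\supseteq\Tau\supseteq\Gamma$, and $\cO$ is
the class of all covers. For two such classes, consider the following properties of $X$.
\begin{itemize}
\item[$\binom{\scrA}{\scrB}$:] Every cover in $\scrA$ has a subcover in $\scrB$.
\item[$\sone(\scrA,\scrB)$:] Given $\cU_0,\cU_1,\ldots\in\scrA$, one can choose
one set from each $\cU_n$ so that the chosen sets form a cover in $\scrB$.
\item[$\sfin(\scrA,\scrB)$:] The same, with finitely many sets, possibly none,
chosen from each $\cU_n$.
\item[$\ufin(\scrA,\scrB)$:] Given $\cU_0,\cU_1,\ldots\in\scrA$ without finite
subcovers, there are finite, possibly empty, $\mathcal F_n\sbst\cU_n$ with
$\{\bigcup\mathcal F_n : n\in\N\}\in\scrB$.
\end{itemize}
The properties $\ufin(\cO,\Gamma)$ and $\sone(\cO,\cO)$ are those of Hurewicz and
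Rothberger. The property $\sone(\Omega,\Gamma)$ is the \emph{$\gamma$-property},
and is equivalent to $\binom{\Omega}{\Gamma}$ \cite{GN}. For cardinal
characteristics and the standard models, see \cite{Blass}.

Mildenberger, Shelah, and Tsaban \cite{MST} computed four of the six critical
cardinalities that were then unknown. They proved that the other two, the least
sizes of sets failing $\sone(\Tau,\Omega)$ and $\sone(\Tau,\cO)$, have a common
value $\od$, with $\cov(\cM)\le\od\le\fd$. They showed that $\cov(\cM)=\aleph_1$
implies $\od=\aleph_1$, and asked whether $\cov(\cM)<\od$ is consistent. This
question was modeled on that of $\mathfrak p<\mathfrak t$, which Malliaris and
Shelah later answered in the negative \cite{MS}. We show that its answer is
positive: consistently, $\cov(\cM)=\aleph_2$ and $\od=\fd$ is arbitrarily large
(Theorem \ref{od}).

The results of \cite{MST} left $55$ implications undecided. Peng \cite{Peng}
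subsequently proved that $\ufin(\cO,\Gamma)$ implies $\sfin(\Gamma,\Omega)$ and
that, under the Continuum Hypothesis (CH), $\ufin(\cO,\Omega)$ does not. This
decides three of them. To our knowledge, the other $52$ have remained open. We
prove in ZFC that
\begin{gather*}
\sone(\Gamma,\Tau)=\sone(\Gamma,\Gamma),\qquad
\sone(\Tau,\Tau)=\sone(\Tau,\Gamma),\qquad
\sone(\Omega,\Tau)=\sone(\Omega,\Gamma),\\
\sfin(\Omega,\Tau)\Rightarrow\sone(\Omega,\Omega),\qquad
\sfin(\Tau,\Tau)\Rightarrow\sone(\Gamma,\Omega),\qquad
\ufin(\cO,\Tau)\Rightarrow\sfin(\Gamma,\Omega).
\end{gather*}
Three examples under CH rule out all other additions to the diagram, except for
two. The outcome is Figure \ref{diagram}. We do not know whether the two
exceptions are provable, but we show that they are consistent. The count is
carried out in Section \ref{summary}.

\begin{figure}[!ht]
{\scriptsize
$$\xymatrix@C=10pt@R=12pt{
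& & \sr{\ufin(\cO,\Omega)}{(20)}\ar[rr] & & \sr{\sfin(\cO,\cO)}{(21)} & \\
& & \sr{\sfin(\Gamma,\Omega)}{(13)}\ar[u] & & \sr{\sone(\Gamma,\cO)}{(3)}\ar[u] & \\
& \sr{\ufin(\cO,\Tau)}{(19)}\ar@{=>}[ur]
& \sr{\sone(\Gamma,\Omega)}{(2)}\ar[u]\ar[urr]
& \sr{\sfin(\Tau,\Omega)}{(15)}\ar[ul] &
& \sr{\sone(\Tau,\cO)}{(7)}\ar[ul]\\
\sr{\ufin(\cO,\Gamma)}{(18)}\ar[ur]
& \sr{\sfin(\Gamma,\Tau)}{(12)}\ar[u]\ar@{.>}[ur] &
& \sr{\sone(\Tau,\Omega)}{(6)}\ar[ul]\ar[u]\ar[urr]
& \sr{\sfin(\Omega,\Omega)}{(17)}\ar[ul]
& \sr{\sone(\cO,\cO)}{(11)}\ar[u]\\
& \sr{\sone(\Gamma,\Gamma)}{(0)=(1)}\ar[ul]\ar[u]\ar[uur]
& \sr{\sfin(\Tau,\Tau)}{(14)}\ar[ul]\ar@{=>}[uu]\ar[uur] &
& \sr{\sone(\Omega,\Omega)}{(10)}\ar[ul]\ar[u]\ar[ur] & \\
& & \sr{\sone(\Tau,\Gamma)}{(4)=(5)}\ar[ul]\ar[u]\ar[uur]
& \sr{\sfin(\Omega,\Tau)}{(16)}\ar[ul]\ar@{=>}[ur] & & \\
& & \sr{\sone(\Omega,\Gamma)}{(8)=(9)}\ar[u]\ar[ur] & & &
}$$}
\caption{The updated diagram, numbered as in \cite{MST}. Properties (1), (5), (9)
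are $\sone(\Gamma,\Tau)$, $\sone(\Tau,\Tau)$, $\sone(\Omega,\Tau)$. Double arrows
are new, and the dotted one is open.}\label{diagram}
\end{figure}

These results also settle the first three problems on $\tau$-covers in Tsaban's
survey \cite{OPiT}: $\binom{\Omega}{\Tau}$ is consistently different from
$\binom{\Omega}{\Gamma}$ (Theorem \ref{blocks}), it is equal to
$\sfin(\Omega,\Tau)$ (Theorem \ref{omtau}), and $\sone(\Omega,\Tau)$ implies the
Hurewicz property (Corollary \ref{gamma}). The last question is due to Scheepers.

\medskip

It is convenient to work with indexed families. Given $\langle U_i : i\in I\rangle$,
the \emph{trace} of a point $x$ is $\tr(x)=\{i : x\in U_i\}$. For a finite nonempty
$E\sbst X$, let $\tr(E)=\bigcap_{x\in E}\tr(x)$. The family is \emph{linear} if the
traces of the points of $X$ are infinite and pairwise $\as$-comparable. In that
case, $\tr(E)$ is almost equal to the trace of a point of $E$.

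The members of a linear family of proper open subsets of $X$ form a $\tau$-cover.
Indeed, given $x$ and finitely many members, choose a point outside each of them,
and find a member containing $x$ and these points. This shows that $x$ lies in
infinitely many distinct members. Similarly, an infinite indexed family of proper
open subsets with cofinite traces gives a $\gamma$-cover. Conversely, when
$\sfin(\scrA,\Tau)$ is applied to indexed covers, we keep one index for each
selected set, and obtain a linear family.

We identify $k\in\N$ with $\{0,\ldots,k-1\}$. A set $D\sbst\N\times\N$ has
\emph{finite sections} if $\{m : (n,m)\in D\}$ is finite for each $n$.

\section{$\sone(\Gamma,\Tau)$, $\sone(\Tau,\Tau)$, and $\sone(\Omega,\Tau)$}

Each of $\sone(\Gamma,\Gamma)$, $\sone(\Tau,\Gamma)$, and $\ufin(\cO,\Gamma)$ is
preserved by countable unions \cite{wqn,tautau,Add}. Since sets of reals are
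Lindel\"of, we have the following.

\begin{lem}\label{local}
If $X$ fails one of these three properties, then there is $p\in X$ such that
every clopen neighborhood of $p$ fails that property.\hfill\qed
\end{lem}

Alternating between even and odd coordinates was used in \cite{ShT,MST} to study
unions of two copies of a space. By Lemma \ref{local}, two suitable pieces can
already be found inside $X$.

\begin{thm}\label{s1}
$\sone(\Gamma,\Tau)=\sone(\Gamma,\Gamma)$ and $\sone(\Tau,\Tau)=\sone(\Tau,\Gamma)$.
\end{thm}
\begin{proof}
Let $\scrA\in\{\Gamma,\Tau\}$, and suppose that $X$ satisfies $\sone(\scrA,\Tau)$
but not $\sone(\scrA,\Gamma)$. Take $p$ as in Lemma \ref{local}. The space $X$ is
the union of $\{p\}$ and countably many complements of clopen neighborhoods of $p$,
so one of these complements fails $\sone(\scrA,\Gamma)$. Thus $X$ has a partition
into clopen sets $X_0,X_1$, both failing $\sone(\scrA,\Gamma)$.

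For $e\in\{0,1\}$, let the covers $\cU^e_n$, $n\in\N$, witness this failure for
$X_e$. The families
$$\cW_{2n+e}=\{U\cup X_{1-e} : U\in\cU^e_n\}$$
are covers of $X$ of type $\scrA$. Enumerate their union, and delete from $\cW_k$
the first $k$ sets of the enumeration. The covers keep their type, and now each
set belongs to only finitely many of them.

Select $U^e_n\cup X_{1-e}\in\cW_{2n+e}$ so as to obtain a $\tau$-cover of $X$. The
family $\{U^e_n : n\in\N\}$ is infinite and is not a $\gamma$-cover of $X_e$, so
some $x_e\in X_e$ lies outside infinitely many of its members. Hence infinitely
many selected sets contain $x_1$ and not $x_0$, and infinitely many contain $x_0$
and not $x_1$. This is a contradiction.
\end{proof}

\begin{cor}\label{gamma}
$\sone(\Omega,\Tau)=\sone(\Omega,\Gamma)$. In particular, $\sone(\Omega,\Tau)$
implies $\ufin(\cO,\Gamma)$.
\end{cor}
\begin{proof}
$\sone(\Omega,\Tau)$ implies both $\binom{\Omega}{\Tau}$ and $\sone(\Tau,\Tau)$. By
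Theorem \ref{s1}, the latter implies $\binom{\Tau}{\Gamma}$. So
$\binom{\Omega}{\Gamma}$ holds.
\end{proof}

In the next two sections, a neighborhood of $p$ is used to control the selection
on the rest of the space. The following lemma shows that this is enough.

\begin{lem}\label{glue}
Let $\scrA\in\{\Gamma,\Omega\}$ and $p\in X$. Assume that for each clopen
neighborhood $Y$ of $p$ and all covers $\cU_0,\cU_1,\ldots\in\scrA$ of $X$, there
are $U_n\in\cU_n$ such that every finite nonempty subset of $X\sm Y$ lies in some
$U_n$. Then $X$ satisfies $\sone(\scrA,\Omega)$.
\end{lem}
\begin{proof}
Given a sequence of covers in $\scrA$, discard the members that do not contain $p$.
The covers remain in $\scrA$. Take clopen sets $Y_0\supseteq Y_1\supseteq\cdots$
with intersection $\{p\}$. Split the sequence into infinitely many infinite
subsequences, and apply the assumption to $Y_k$ and the $k$th subsequence.
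\end{proof}

\section{$\sfin(\Omega,\Tau)$}

\begin{thm}\label{omtau}
$\binom{\Omega}{\Tau}$ implies $\sone(\Omega,\Omega)$. Consequently,
$\binom{\Omega}{\Tau}=\sfin(\Omega,\Tau)$.
\end{thm}
\begin{proof}
Let $X$ satisfy $\binom{\Omega}{\Tau}$. If $X$ satisfies $\sone(\Tau,\Gamma)$, then
it has the $\gamma$-property and we are done. Otherwise, take $p$ as in Lemma
\ref{local}. We verify the assumption of Lemma \ref{glue}.

Let $Y$ be a clopen neighborhood of $p$, and let $\cU_n$ be $\omega$-covers of $X$.
As $Y$ fails $\sone(\Tau,\Gamma)$, it does not have the $\gamma$-property. So it
has an $\omega$-cover $\{A_n : n\in\N\}$, enumerated without repetitions, with no
$\gamma$-subcover. The family
$$\{A_n\cup(U\sm Y) : n\in\N,\ U\in\cU_n\}$$
is an $\omega$-cover of $X$. Let $\cV$ be a $\tau$-subcover of it, and compute
traces with respect to $\cV$. Let $L$ be the set of $n$ such that $A_n=V\cap Y$ for
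some $V\in\cV$. For $n\in L$, choose $U_n\in\cU_n$ with
$W_n=A_n\cup(U_n\sm Y)\in\cV$. Choose the other $U_n$ arbitrarily.

Let $E\sbst X\sm Y$ be finite and nonempty. If $\tr(E)\as\tr(y)$ for all $y\in Y$,
then the sets $V\cap Y$, $V\in\tr(E)$, form a $\gamma$-subcover of
$\{A_n : n\in\N\}$, which is impossible. Thus $\tr(y)\as\tr(E)$ for some $y\in Y$.
Since $\{A_n : n\in L\}$ is an $\omega$-cover of $Y$, the point $y$ belongs to
infinitely many of the distinct sets $W_n$. One of them contains $E$, and then
$E\sbst U_n$.

For the last assertion, first select an $\omega$-cover and then pass to a
$\tau$-subcover. The converse inclusion is immediate.
\end{proof}

In contrast to Corollary \ref{gamma}, we have the following.

\begin{thm}[CH]\label{blocks}
There is a set of reals satisfying $\sfin(\Omega,\Tau)$ but not
$\ufin(\cO,\Gamma)$. In particular, $\binom{\Omega}{\Tau}\ne\binom{\Omega}{\Gamma}$.
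\end{thm}

The proof combines the Galvin--Miller construction of a $\gamma$-set \cite{GM} with
a decreasing sequence of block sequences, as in the construction of stable
ordered-union ultrafilters \cite{Blass87}.

\begin{defn}
A \emph{block sequence} is a sequence $B=\langle b_i : i\in\N\rangle$ of finite
nonempty subsets of $\N$ with $\max b_i<\min b_{i+1}$. Write $C\le B$ (respectively,
$C\le^*B$) if all (respectively, almost all) blocks of $C$ are unions of blocks of
$B$. Let $[B]\sbst P(\N)$ consist of all finite modifications of unions of
infinitely many blocks of $B$.
\end{defn}

We use two partition theorems. By Galvin's Theorem \cite{GP}, if $O\sbst P(\N)$ is
open, then every infinite subset of $\N$ has an infinite subset whose infinite
subsets are all in $O$ or all outside $O$. By Hindman's Theorem \cite{Hindman}, if
the nonempty finite unions of blocks of $B$ are colored with finitely many colors,
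then there is $C\le B$ whose nonempty finite unions all have the same color.

\begin{lem}\label{canon}
Let $B$ be a block sequence, $x=\bigcup B$, and let $Y\sbst P(\N)$ be a countable
set containing all finite modifications of $x$. Let $\cU_n$, $n\in\N$, be families
of open subsets of $P(\N)$ such that every finite subset of $Y$ lies in a member of
each $\cU_n$. Then there are $U_n\in\cU_n$, an infinite $J\sbst\N$, disjoint finite
intervals $I_n$, and $C\le B$ such that, with respect to
$\langle U_n : n\in J\rangle$:
\begin{enumerate}
\item every point of $Y$ has cofinite trace;
\item the trace of each $y\in[C]$ is either cofinite, or almost equal to the
infinite set $\{n\in J : y\cap I_n\ne\emptyset\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Enumerate $Y$, and let $k_0=0$. Given $k_n$, choose $U_n\in\cU_n$ containing the
first $n$ points of $Y$ and all points $s\cup(x\sm k_n)$, $s\sbst k_n$. As $U_n$ is
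open, there is $k_{n+1}$, the least element of a block of $B$, such that
$I_n=[k_n,k_{n+1})$ meets $x$ and
\begin{equation}\label{on}
y\cap I_n=x\cap I_n\quad\Longrightarrow\quad y\in U_n.
\end{equation}
This secures (1). For $H\sbst\N$, let $a(H)=x\cap\bigcup_{n\in H}I_n$. The map $a$
is continuous.

Apply Galvin's Theorem repeatedly and diagonalize, to obtain an infinite
$M\sbst\N$ with the following property. For $n\in M$ and $s\sbst k_n$, the truth
value $e(s,n)$ of the statement $s\cup a(H)\in U_n$ is the same for all infinite
$H\sbst M\sm(n+1)$. Passing to a subset of $M$, we may assume that $e(s,n)$
converges along $M$ to a value $e(s)$, for each finite $s$. Thinning $M$ once more,
we may assume that
\begin{equation}\label{stable}
e(s,n)=e(s)\quad\text{whenever $n'<n$ are in $M$ and }s\sbst k_{n'+1}.
\end{equation}

Now apply Hindman's Theorem repeatedly and diagonalize, to obtain a block sequence
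$\langle u_l : l\in\N\rangle$ of subsets of $M$ with the following property. For
each $l$ and each $s\sbst k_{\max u_l+1}$, the value $e(s\cup a(u))$ is the same for
all nonempty finite unions $u$ of blocks $u_i$, $i>l$. Let $J=\bigcup_l u_l$ and
$C=\langle a(u_l) : l\in\N\rangle$.

Let $y\in[C]$. For some $l$ we can write $y=s\cup a(H)$, where
$s\sbst k_{\max u_l+1}$ and $H$ is a union of infinitely many blocks $u_i$, $i>l$.
By \eqref{on}, $H\sbst\tr(y)$. Let $n\in J\sm H$ with $n>\min H$. Then $u=H\cap n$
is a nonempty finite union of blocks, and
$$y=(s\cup a(u))\cup a(H\sm(n+1)).$$
By \eqref{stable}, the truth value of $y\in U_n$ is $e(s\cup a(u))$, which does not
depend on $n$. Hence $\tr(y)$ is almost equal to $J$ or to $H$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Enumerate $\NN$ as $\{f_\alpha : \alpha<\omega_1\}$, and enumerate in type
$\omega_1$ all sequences of countable families of open subsets of $P(\N)$. We
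construct block sequences $C_\alpha\le B_\alpha$ by induction.

A countable $\le^*$-decreasing sequence of block sequences has a lower bound,
obtained by choosing blocks one at a time. So at stage $\alpha$ there is $B_\alpha$
with $B_\alpha\le^*C_\beta$ for all $\beta<\alpha$. By discarding blocks, arrange
that the increasing enumeration of $x_\alpha=\bigcup B_\alpha$ is not
$\le^*f_\alpha$. Let $Y_\alpha$ be the set of finite modifications of the points
$x_\beta$, $\beta\le\alpha$. If Lemma \ref{canon} applies to $B_\alpha$,
$Y_\alpha$, and the $\alpha$th sequence, let $C_\alpha$ be the block sequence it
provides. Otherwise, let $C_\alpha=B_\alpha$.

Let $X=\bigcup_\alpha Y_\alpha$. The increasing enumerations of its elements form
an unbounded continuous image of $X$ in $\NN$, so $X$ is not Hurewicz.

Every sequence of $\omega$-covers of $X$ is the restriction to $X$ of the
$\alpha$th sequence for some $\alpha$, and the lemma was applied at that stage. We
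have $X\sm Y_\alpha\sbst[C_\alpha]$, and any two elements of $X$ are
$\as$-comparable. By (1) and (2), the family $\langle U_n\cap X : n\in J\rangle$ is
linear. Its members therefore form a $\tau$-cover.
\end{proof}

\section{$\sfin(\Tau,\Tau)$, $\sfin(\Gamma,\Tau)$, and $\ufin(\cO,\Tau)$}

\begin{lem}\label{tall}
If $Y$ fails $\sone(\Gamma,\Gamma)$, then there are proper open subsets $V^n_m$ of
$Y$ such that:
\begin{enumerate}
\item for each $n$, each $y\in Y$ belongs to $V^n_m$ for almost all $m$;
\item for each infinite $D\sbst\N\times\N$ with finite sections, some $y\in Y$
lies outside $V^n_m$ for infinitely many $(n,m)\in D$.
\end{enumerate}
If $Y$ is not Hurewicz, we may require in addition that $V^n_m\sbst V^n_{m+1}$.
\end{lem}
\begin{proof}
Let the $\gamma$-covers $\{O^n_m : m\in\N\}$ witness the failure of
$\sone(\Gamma,\Gamma)$. In the second case, let $O^n_m$ be the union of the first
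$m+1$ members of the $n$th cover in a sequence witnessing the failure of
$\ufin(\cO,\Gamma)$. Put $V^n_m=\bigcap_{k\le n}O^k_m$. If (2) fails for $D$, choose
$(n_k,m_k)\in D$ with $n_k$ strictly increasing. Then
$O^k_{m_k}\supseteq V^{n_k}_{m_k}$, so $\{O^k_{m_k} : k\in\N\}$ is a $\gamma$-cover,
a contradiction.
\end{proof}

\begin{thm}\label{sfinTT}
$\sfin(\Tau,\Tau)$ implies $\sone(\Gamma,\Omega)$.
\end{thm}
\begin{proof}
Let $X$ satisfy $\sfin(\Tau,\Tau)$. We may assume that it fails
$\sone(\Gamma,\Gamma)$. Take $p$ as in Lemma \ref{local}, a clopen neighborhood $Y$
of $p$, and sets $V^n_l\sbst Y$ as in Lemma \ref{tall}. Let
$\cU_j=\{U^j_m : m\in\N\}$ be $\gamma$-covers of $X$, enumerated without
repetitions. We verify the assumption of Lemma \ref{glue}.

Fix a bijection $j:\{(n,l) : n\le l\}\to\N$, and let
$O^l_m=\bigcap_{n\le l}U^{j(n,l)}_m$. For each $l$, these sets form a
$\gamma$-cover. So there is $H\sbst\N\times\N$ with finite sections such that
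$\langle O^l_m : (l,m)\in H\rangle$ is linear. For $(l,m)\in H$ and $n\le l$, define
$$W_{n,l,m}=V^n_l\cup(O^l_m\sm Y).$$
For fixed $n$, this is a linear family of proper open subsets of $X$, since the
points of $Y$ have cofinite traces in it.

Apply $\sfin(\Tau,\Tau)$ again. We obtain a set $F$ of triples, finitely many for
each $n$, such that $\langle W_{n,l,m} : (n,l,m)\in F\rangle$ is linear. Let $D$ be
the projection of $F$ to the first two coordinates. For $(n,l)\in D$, fix $m(n,l)$
with $(n,l,m(n,l))\in F$, and select from $\cU_{j(n,l)}$ the set
$U^{j(n,l)}_{m(n,l)}$. Select arbitrarily from the other covers.

Let $E\sbst X\sm Y$ be finite and nonempty. The projection of $\tr(E)\sbst F$ to $D$
is infinite and has finite sections. By Lemma \ref{tall}(2), there is $y\in Y$ with
$\tr(E)\sm\tr(y)$ infinite. By linearity, $\tr(y)\as\tr(E)$. Whether
$y\in W_{n,l,m}$ depends only on $(n,l)$, so $\tr(y)$ contains infinitely many
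triples of the form $(n,l,m(n,l))$. One of them is in $\tr(E)$, and for it
$E\sbst O^l_{m(n,l)}\sbst U^{j(n,l)}_{m(n,l)}$.
\end{proof}

For $\sfin(\Gamma,\Tau)$ we obtain the same conclusion under an additional hypothesis.

\begin{prop}\label{nonhur}
If $X$ satisfies $\sfin(\Gamma,\Tau)$ and is not Hurewicz, then it satisfies
$\sone(\Gamma,\Omega)$.
\end{prop}
\begin{proof}
Take $p$ as in Lemma \ref{local} for the Hurewicz property. Let $Y$ be a clopen
neighborhood of $p$, and take sets $V^n_m$ as in Lemma \ref{tall}, increasing in
$m$. Given $\gamma$-covers $\{U^n_m : m\in\N\}$ of $X$, enumerated without
repetitions, apply $\sfin(\Gamma,\Tau)$ to the $\gamma$-covers
$\{V^n_m\cup(U^n_m\sm Y) : m\in\N\}$. We obtain a linear family indexed by a set $F$
with finite sections. Whenever the $n$th section is nonempty, let $m_n$ be its
largest element and select $U^n_{m_n}$.

Let $E\sbst X\sm Y$ be finite and nonempty. As in the previous proof, there is
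$y\in Y$ with $\tr(y)\as\tr(E)$. By monotonicity, $(n,m_n)\in\tr(y)$ for infinitely
many $n$. Thus $E\sbst U^n_{m_n}$ for some $n$, and Lemma \ref{glue} applies.
\end{proof}

\begin{cor}\label{miller}
In the Miller model, $\sfin(\Gamma,\Tau)$ implies $\sone(\Gamma,\Omega)$.
\end{cor}
\begin{proof}
Let $X$ satisfy $\sfin(\Gamma,\Tau)$. Then $X$ contains no copy of the Cantor space
$K=(\N\cup\{\infty\})^\N$. Otherwise, consider the $\gamma$-covers formed by the
sets $X\sm\{x\in K : x(n)=m\}$, $m\in\N$. An infinite set of indices with finite
sections contains pairs $(n_i,m_i)$ with distinct $n_i$. For $e\in\{0,1\}$, let
$x_e(n_i)=m_i$ for $i\equiv e\pmod 2$, and $x_e(n)=\infty$ elsewhere. The traces of
$x_0$ and $x_1$ are incomparable, so no selection is linear.

By Proposition \ref{nonhur}, we may assume that $X$ is Hurewicz. Haberl, Szewczak,
and Zdomskyy \cite{HSZ} proved that in the Miller model, Hurewicz sets containing
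no copy of the Cantor space have size at most $\aleph_1$. In this model
$\aleph_1<\fd$, and sets of size less than $\fd$ satisfy $\sone(\Gamma,\Omega)$
\cite{coc2}.
\end{proof}

The next theorem extends Peng's theorem \cite{Peng} (see also \cite{Book}) from
$\ufin(\cO,\Gamma)$ to $\ufin(\cO,\Tau)$. The idea of adding one point at a time
comes from that work. Linearity tells us which point to add last.

\begin{thm}\label{ufin}
$\ufin(\cO,\Tau)$ implies $\sfin(\Gamma,\Omega)$.
\end{thm}
\begin{proof}
Let $X$ satisfy $\ufin(\cO,\Tau)$. Then from any sequence of countable families of
open sets, each with union $X$, we can choose finite subfamilies whose unions form
a linear sequence. Indeed, if infinitely many of the families have finite
subfamilies with union $X$, choose these, and choose nothing elsewhere. Otherwise,
ignore finitely many families, apply $\ufin(\cO,\Tau)$, and replace repeated unions
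by the empty one.

Let $\{U^n_m : m\in\N\}$ be $\gamma$-covers, enumerated without repetitions. Taking
finite intersections, we may assume that $U^{n+1}_m\sbst U^n_m$, with all traces
still cofinite. By induction on $k$, we find a linear sequence
$\langle W^k_n : n\in\N\rangle$ of open sets, and finite sets $B^k_n\sbst\N\sm n$,
such that for each $k$-element set $E\sbst X$ and almost all $n$,
\begin{equation}\label{peng}
E\sbst W^k_n\quad\Longrightarrow\quad(\exists m\in B^k_n)\ E\sbst U^n_m.
\end{equation}
Let $W^0_n=X$ and $B^0_n=\{n\}$. Given the objects for $k$, the sets
$$W^k_i\cap\bigcap_{m\in B^k_i}U^n_m\qquad(i\ge n)$$
have union $X$, for each $n$. Choose finite sets $H_n\sbst\N\sm n$ such that the
corresponding unions $W^{k+1}_n$ over $i\in H_n$ form a linear sequence. Let
$B^{k+1}_n=\bigcup_{i\in H_n}B^k_i$.

Let $|E|=k+1$, and let $z\in E$ have the $\as$-least trace in
$\langle W^k_i : i\in\N\rangle$. Suppose that $n$ is large and $E\sbst W^{k+1}_n$.
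There is $i\in H_n$ such that $z\in W^k_i$ and $z\in U^n_m$ for all $m\in B^k_i$. As
$i\ge n$ is large, $E\sbst W^k_i$. By \eqref{peng}, there is $m\in B^k_i$ with
$E\sm\{z\}\sbst U^i_m\sbst U^n_m$. Hence $E\sbst U^n_m$, which completes the induction.

Every finite set lies in $W^k_n$ for infinitely many $n$. So the sets $U^n_m$, for
$n\in\N$ and $m\in\bigcup_{k\le n}B^k_n$, form an $\omega$-cover.
\end{proof}

\section{$\sone(\Tau,\Gamma)$ and $\sfin(\Tau,\Omega)$}

An uncountable $S\sbst\{0,1\}^\N$ is a \emph{Sierpi\'nski set} if its intersection
with every null set is countable. Such sets satisfy $\sone(\Gamma,\Gamma)$ and are
not Rothberger. Under CH, there is one that fails $\sfin(\Omega,\Omega)$
\cite{coc2}.

\begin{thm}\label{sierp}
Every Sierpi\'nski set satisfies $\sone(\Tau,\Gamma)$. Thus, under CH,
$\sone(\Tau,\Gamma)$ implies neither $\sone(\cO,\cO)$ nor $\sfin(\Omega,\Omega)$.
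\end{thm}
\begin{proof}
It suffices to show that a Sierpi\'nski set $S$ satisfies $\binom{\Tau}{\Gamma}$.
Extend the members of a $\tau$-cover of $S$ to open subsets of $\{0,1\}^\N$, and
write $y\preceq x$ if $\tr(y)\as\tr(x)$. This is a Borel quasiorder, and it is
linear on $S$. If $S$ has a countable coinitial subset, then the traces of the
points of $S$ have an infinite pseudo-intersection, which gives a
$\gamma$-subcover. Assume that it has none.

For a Borel set $B$, let $\nu(B)$ be the outer measure of $B\cap S$. Then $\nu$ is a
finite Borel measure, and $\nu(B)=0$ if, and only if, $B\cap S$ is countable. Let
$L_x=\{y : y\preceq x\}$. Every countable subset of $S$ has a lower bound in $S$, so
$\nu(L_x)$ attains its minimum over $S$ at some point $x_0$. Put $L=L_{x_0}$. The
set $L\cap S$ is coinitial in $S$, so $\nu(L)>0$.

For each $y\in L\cap S$, minimality gives $\nu(L\sm L_y)=0$. This therefore holds
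for $\nu$-almost all $y\in L$. By Fubini's Theorem, $\nu$-almost every $z\in L$
satisfies $z\preceq y$ for $\nu$-almost all $y\in L$. Choose such a $z$ in $S$. Only
countably many $y\in L\cap S$ fail $z\preceq y$. Together with $z$, they form a
countable coinitial subset of $S$, a contradiction.
\end{proof}

\begin{thm}[CH]\label{trees}
There is a set of reals satisfying $\sone(\Gamma,\Gamma)$ but not $\sfin(\Tau,\Omega)$.
\end{thm}

We construct a set all of whose Borel images in $\NN$ are bounded. This implies
$\sone(\Gamma,\Gamma)$, even for Borel covers \cite{CBC}. Two lemmas are needed. The
first is a weak form of the Furstenberg--Weiss density theorem for trees \cite{FW}.
The second is a variant of the partition theorems for products of finite sets in
\cite{DLT}.

\begin{defn}
Let $2^{<h}$ be the tree of binary sequences of length less than $h$. For $h\ge1$,
let $\mu_h$ be the probability measure giving $s\in2^{<h}$ the mass $2^{-|s|}/h$.
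For a finite set $S$ of binary sequences, $\rho(S)$ is the largest $h$ for which
there is a map $e:2^{<h}\to S$ with $s\sbst t\Leftrightarrow e(s)\sbst e(t)$.
\end{defn}

\begin{lem}\label{density}
If $S\sbst2^{<h}$, then $\rho(S)\ge h\mu_h(S)/2$.
\end{lem}
\begin{proof}
For $1\le j\le\rho(S)$, let $S^j$ be the set of $s\in S$ with
$\rho(\{t\in S : t\supseteq s\})=j$. No member of $S^j$ has two incomparable
extensions in $S^j$, since this would give it the value $j+1$ or more. So the part
of $S^j$ above each of its minimal elements is a chain. The minimal elements form
an antichain, and hence $\sum_{s\in S^j}2^{-|s|}\le2$. Sum over $j$.
\end{proof}

Let $\epsilon_0=1/2$, and define recursively
$$N_i=4/\epsilon_i,\qquad h_i=N_i^{\,i+1},\qquad K_i=2^{<h_i},\qquad
\epsilon_{i+1}=\epsilon_i\,2^{-|K_i|-1}.$$
Let $K=\prod_iK_i$. A sequence $S=\langle S_i : i\in\N\rangle$ of nonempty sets
$S_i\sbst K_i$ is \emph{large} if $\log_{N_i}\rho(S_i)\to\infty$. For example,
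$\langle K_i : i\in\N\rangle$ is large. Write $S'\le^*S$ if $S'_i\sbst S_i$ for
almost all $i$. Let $[S]$ be the set of $x\in K$ with $x(i)\in S_i$ for almost all
$i$. By diagonalization, every countable $\le^*$-decreasing sequence of large
sequences has a large lower bound.

\begin{lem}\label{bound}
For each large $S$ and each Borel map $\Psi:K\to\NN$, there is a large $S'\le^*S$
such that the image of $[S']$ under $\Psi$ is bounded.
\end{lem}
\begin{proof}
Shrink each $S_i$ to a copy of $2^{<\rho(S_i)}$, equip it with the copy of
$\mu_{\rho(S_i)}$, and use product measures. For $t\in\bigcup_k\prod_{i<k}K_i$, let
$\Psi_t(x)$ be the value of $\Psi$ at the point obtained from $x$ by replacing its
initial segment with $t$. By Luzin's Theorem, there is a compact
$C\sbst\prod_iS_i$ of measure at least $1/2$ on which all $\Psi_t$ are continuous.
The set $\bigcup_t\Psi_t[C]$ is $\sigma$-compact, hence bounded. So it suffices to
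find a large $S'$ with $\prod_iS'_i\sbst C$.

Starting with $C_0=C$, we choose sets $S'_i$ and closed sets
$C_i\sbst\prod_{j\ge i}S_j$ of measure at least $\epsilon_i$, with
$S'_i\times C_{i+1}\sbst C_i$. Given $C_i$, consider the set of
$z\in\prod_{j>i}S_j$ whose section $\{s : (s,z)\in C_i\}$ has measure at least
$\epsilon_i/2$. This set has measure at least $\epsilon_i/2$. There are at most
$2^{|K_i|}$ possible sections, so one such section $S'_i$ occurs on a set of measure
at least $\epsilon_{i+1}$. Let $C_{i+1}=\{z : S'_i\times\{z\}\sbst C_i\}$.

By Lemma \ref{density}, $\rho(S'_i)\ge\rho(S_i)/N_i$, so $S'$ is large. Since $C$ is
closed and each $C_i$ is nonempty, $\prod_iS'_i\sbst C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Partition $\N$ into infinite sets $\Lambda_n$, $n\in\N$. Let $\Psi_\alpha$,
$\alpha<\omega_1$, enumerate the Borel maps from $K$ to $\NN$. Let $E_\alpha$,
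$\alpha<\omega_1$, enumerate the subsets of $\N$ that meet every $\Lambda_n$ in a
finite set. We construct large sequences $S^\alpha$ and points $x_\alpha,y_\alpha$.

At stage $\alpha$, use Lemma \ref{bound} to find a large $S$, with $S\le^*S^\beta$
for all $\beta<\alpha$, such that $\Psi_\alpha$ is bounded on $[S]$. After changing
finitely many coordinates, $\rho(S_i)\ge2$ for all $i$. Fix embeddings
$e_i:2^{<\rho(S_i)}\to S_i$, and define
$$x_\alpha(i)=e_i(\langle0\rangle),\qquad
y_\alpha(i)=\begin{cases}e_i(\langle1\rangle)&i\in E_\alpha\\
e_i(\langle0\rangle)&i\notin E_\alpha\end{cases},\qquad
S^\alpha_i=\{s\in S_i : s\supseteq x_\alpha(i)\}.$$
As $\rho(S^\alpha_i)\ge\rho(S_i)-1$, the sequence $S^\alpha$ is large.

Let $X\sbst K$ consist of all finite modifications of the points $x_\alpha$ and
$y_\alpha$. All but countably many points of $X$ lie in the set $[S]$ of stage
$\alpha$, so $\Psi_\alpha[X]$ is bounded. Every Borel map from $X$ to $\NN$ extends
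to a Borel map on $K$. Thus $X$ satisfies $\sone(\Gamma,\Gamma)$.

For $i\in\N$ and $t\in\{0,1\}^{h_i}$, let $U_{i,t}=\{x\in X : x(i)\sbst t\}$. This is
a proper clopen subset of $X$. Fix $n$, and consider the family of all $U_{i,t}$
with $i\in\Lambda_n$. All traces in it are infinite, and finite modifications of a
point change its trace only finitely. For $\alpha<\beta$ we have
$x_\alpha(i)\sbst x_\beta(i)$ for almost all $i$, so
$\tr(x_\beta)\as\tr(x_\alpha)$. As $E_\alpha\cap\Lambda_n$ is finite,
$\tr(y_\alpha)$ is almost equal to $\tr(x_\alpha)$. So this family is a
$\tau$-cover $\cU_n$.

Select finitely many sets $U_{i,t}$ from each $\cU_n$. The indices $i$ that are used
form a set $E_\alpha$. For $i\in E_\alpha$, the sequences $x_\alpha(i)$ and
$y_\alpha(i)$ are incomparable. Hence no selected set contains both $x_\alpha$ and
$y_\alpha$.
\end{proof}

\section{The $o$-diagonalization number}

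A \emph{$\tau$-family} is a set $\cA$ of sequences of infinite subsets of $\N$ such
that, for each $n$, the sets $A(n)$, $A\in\cA$, are pairwise $\as$-comparable. It is
\emph{$o$-diagonalizable} if there is $g\in\NN$ such that each $A\in\cA$ satisfies
$g(n)\in A(n)$ for some $n$. By \cite{MST}, $\od$ is the least size of a
$\tau$-family that is not $o$-diagonalizable. Let $\cM$ and $\cN$ be the meager and
null ideals.

\begin{thm}\label{od}
Let $\kappa<\lambda$ be infinite cardinals such that $\kappa$ is regular,
$\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and $\lambda^{\aleph_0}=\lambda$. Then
there is a ccc forcing extension in which
$$\cov(\cM)=\non(\cM)=\cov(\cN)=\non(\cN)=\kappa<\od=\fd=\fc=\lambda.$$
\end{thm}

Over a model of CH we may take $\kappa=\aleph_2$. By the results of \cite{MST}
quoted in the introduction, $\cov(\cM)$ cannot be smaller than that when
$\cov(\cM)<\od$, and $\od$ cannot exceed $\fd$.

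Let $\langle\bbP_\gamma : \gamma\le\kappa\rangle$ be the finite support iteration
which, at stage $\gamma$, adds Cohen reals $c_{\gamma,\beta}\in\NN$,
$\beta<\lambda$, and then one random real over the whole model obtained so far. Let
$G$ be $\bbP_\kappa$-generic, and $V_\gamma=V[G\cap\bbP_\gamma]$. We regard
$\bbP_\kappa$ as an iteration of single reals, indexed by $\kappa\times(\lambda+1)$
in the lexicographic order.

We use the dense set of conditions $p$ of the following form. The domain of $p$ is
finite. At a Cohen coordinate, $p$ is a finite sequence of natural numbers. At a
random coordinate, $p$ is a nice name for a code of a Borel set, together with a
rational $\epsilon>0$ that is forced by the trivial condition to be a lower bound on
the measure of this set.

\begin{defn}
The \emph{shape} of $p$ is the function on $\dom(p)$ that records the finite
sequence at each Cohen coordinate, and $\epsilon$ at each random coordinate. A
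sequence of conditions is \emph{uniform with root shape $\sigma$} if their domains
form a $\Delta$-system with root $\dom(\sigma)$, and all their shapes extend $\sigma$.
\end{defn}

Every sequence of $\aleph_1$ conditions has an uncountable uniform subsequence, and
a sequence of conditions of one shape is uniform. The next lemma is a version of the
limit technique of \cite{Miller,GMS,Mejia}. It also holds in each $V_\gamma$ for the
remainder of the iteration, which has the same form.

\begin{lem}\label{limit}
If $\langle p_i : i\in\N\rangle$ is uniform with root shape $\sigma$, then some
condition $q$ of shape $\sigma$ forces that $p_i\in G$ for infinitely many $i$.
\end{lem}
\begin{proof}
We define $q$ along the root in increasing order, so that $q\rest\xi$ always forces
that $A_\xi=\{i : p_i\rest\xi\in G\}$ is infinite.

This property persists across an interval $[\xi,\xi')$ containing no root
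coordinate. Indeed, let $r\le q\rest\xi$ be a condition on the coordinates below
$\xi'$. For almost all $i$, the domains of $r$ and $p_i\rest[\xi,\xi')$ are
disjoint. We can extend $r\rest\xi$ to a condition below $p_i\rest\xi$ for an
arbitrarily large such $i$, and then adjoin $p_i\rest[\xi,\xi')$.

At a Cohen coordinate $\xi$ of the root, put $q(\xi)=\sigma(\xi)$. At a random
coordinate $\xi$ of the root, let $b_i$ be the Borel set named by $p_i(\xi)$. Let
$q(\xi)$ name
$$\bigcap_k\ \bigcup_{i\in A_\xi\sm k}b_i$$
if $A_\xi$ is infinite, and the whole space otherwise. This set has measure at least
$\sigma(\xi)$. When $A_\xi$ is infinite, a random real in this set belongs to $b_i$
for infinitely many $i\in A_\xi$.
\end{proof}

Kunen \cite{Kunen} used isomorphisms of names to exclude long chains in the Cohen
model. Here the stages cannot be permuted, so we combine his method with Lemma
\ref{limit}.

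\begin{lem}\label{chain}
In $V_\kappa$, there is no strictly $\as$-increasing sequence of subsets of $\N$ of
length $\kappa$.
\end{lem}
\begin{proof}
Each condition, and each nice name for a real, is built hereditarily from countably
many coordinates. Call the set of $\beta<\lambda$ occurring in them its
\emph{support}. A permutation of $\lambda$ induces an automorphism of $\bbP_\kappa$.
This automorphism preserves every $\bbP_\gamma$, and fixes every object whose
support is fixed pointwise. For $\gamma<\kappa$, there are at most
$(|\gamma|+2)^{\aleph_0}<\kappa$ conditions in $\bbP_\gamma$ and nice
$\bbP_\gamma$-names for reals with support inside a given countable set.

Suppose that $p^*$ forces the sequence of nice names
$\langle\dot B_\alpha : \alpha<\kappa\rangle$ to be strictly $\as$-increasing. By the
$\Delta$-system lemma, we may assume that their supports are pairwise disjoint
outside a countable set $R$, which includes the support of $p^*$.

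\smallskip\noindent\emph{Step 1: Reflection.}
Closed subsets of $P(\N)$ are given by codes, and are reinterpreted in extensions.
For a closed set $K$, let $K^*$ be the $F_\sigma$ set of all $B$ with $B\as C$ for
some $C\in K$. Consider pairs $w=(p,\dot K)$, where $p\le p^*$ and $\dot K$ is a
nice name for a closed set. The set of $\alpha$ such that
$p\Vdash\dot B_\alpha\in\dot K^*$ is an ordinal $\ell(w)\le\kappa$.

Let $\pi$ be a permutation of $\lambda$ that fixes $R$ pointwise and moves only
countably many points. It fixes $p^*$ and all but countably many $\dot B_\alpha$, so
the interval between $\ell(w)$ and $\ell(\pi w)$ is countable. Fix a countably
infinite $R'\sbst\lambda\sm R$. Every $w$ is sent by some such $\pi$ to a pair with
support in $R\cup R'$. It follows that for each $\gamma<\kappa$, the values
$\ell(w)<\kappa$, for pairs $w$ from $\bbP_\gamma$, are bounded in $\kappa$.

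Choose $\delta<\kappa$ of cofinality $\omega_1$ that is closed under these bounds,
such that $p^*\in\bbP_\delta$ and $\dot B_\alpha$ is a $\bbP_\delta$-name for all
$\alpha<\delta$. Every pair $w$ from $\bbP_\delta$ comes from some $\bbP_\gamma$
with $\gamma<\delta$. So $\ell(w)\ge\delta$ implies $\ell(w)=\kappa$. Thus, whenever
$p^*\in G$:
\begin{quote}
$(\dagger)$ If $K$ is a closed set coded in $V_\delta$ and $B_\alpha\in K^*$ for all
$\alpha<\delta$, then $B_\alpha\in K^*$ for all $\alpha<\kappa$.
\end{quote}

\noindent\emph{Step 2: A compact set.}
Work in $V_\delta$, with $p^*$ in the generic filter, and force with the remainder
of the iteration. Let $\langle\alpha_i : i<\omega_1\rangle$ be increasing and
cofinal in $\delta$. Choose conditions $p_i$ and numbers $m_i$ with
$p_i\Vdash B_{\alpha_i}\sm m_i\sbst\dot B_\delta$. Passing to a subsequence, we may
assume that all $m_i$ equal $m$, and that the $p_i$ are uniform with root shape
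$\sigma$. Let
$$K=\{C\sbst\N : \text{some condition of shape $\sigma$ forces }C\sbst\dot B_\delta\}.$$
This set contains $\emptyset$ and is closed under subsets.

Suppose that $C_j\to C$ in $P(\N)$, that $q_j\Vdash C_j\sbst\dot B_\delta$, and that
the $q_j$ are uniform with root shape $\sigma$. Then the condition given by Lemma
\ref{limit} forces $C\sbst\dot B_\delta$, so $C\in K$. Hence $K$ is closed, and
contains every accumulation point of $\{B_{\alpha_i}\sm m : i<\omega_1\}$. The sets
$B_{\alpha_i}\sm m$ are distinct, so all but countably many of them are such
accumulation points. Therefore $B_\alpha\in K^*$ for all $\alpha<\delta$. By
$(\dagger)$, it is forced that $\dot B_{\delta+1}\in K^*$.

\smallskip\noindent\emph{Step 3: Maximal elements.}
For each $k\in\N$, compactness provides a $\sbst$-maximal element $C_k$ of
$\{C\in K : C\cap k=\emptyset\}$. Choose $q_k$ of shape $\sigma$ forcing
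$C_k\sbst\dot B_\delta$. By Lemma \ref{limit}, there is a generic extension in which
$C_k\sbst B_\delta$ for infinitely many $k$. The maximality of $C_k$, and the
closure of $K$ under subsets, are $\mathbf\Pi^1_1$ statements, so they remain true
there.

For all large $k$ we have $B_{\delta+1}\sm k\in K$ and
$B_\delta\sm k\sbst B_{\delta+1}$. For such a $k$ with $C_k\sbst B_\delta$,
$$C_k\sbst B_\delta\sm k\sbst B_{\delta+1}\sm k\in K.$$
By maximality, these three sets are equal. Thus $B_{\delta+1}\as B_\delta$, a
contradiction.
\end{proof}

\begin{lem}\label{cohen}
Let $\gamma<\kappa$, let $D\in V_\gamma$ be a sequence of infinite subsets of $\N$,
and let $h\in\NN\cap V_\kappa$. For all but countably many $\beta<\lambda$, there is
$n$ with $c_{\gamma,\beta}(n)\in D(n)\sm h(n)$.
\end{lem}
\begin{proof}
Work in $V_\gamma$. If the assertion fails, then for some name $\dot h$ and
uncountably many $\beta$, there is a condition $p_\beta$ forcing that
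$c_{\gamma,\beta}(n)\notin D(n)\sm\dot h(n)$ for all $n$. We may assume that
$(\gamma,\beta)\in\dom(p_\beta)$, and that all sequences $p_\beta(\gamma,\beta)$ have
the same length $n$. We may also assume that the $p_\beta$ are uniform, and that none
of the coordinates $(\gamma,\beta)$ is in the root.

Take distinct $\beta_i$, $i\in\N$, among them. Extend $p_{\beta_i}$ by giving
$c_{\gamma,\beta_i}(n)$ a value in $D(n)\sm i$. The resulting conditions are still
uniform, and the $i$th one forces $\dot h(n)>i$. This contradicts Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{od}]
In $V_\kappa$ we have $\fc=\lambda$. Cohen and random reals are added cofinally, so
$\kappa\le\cov(\cM)\le\non(\cN)\le\kappa$ and
$\kappa\le\cov(\cN)\le\non(\cM)\le\kappa$. As $\od\le\fd\le\fc$, it remains to
$o$-diagonalize a nonempty $\tau$-family $\cA$ of size less than $\lambda$.

For each $n$, choose a strictly $\as$-decreasing sequence
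$\langle D^n_\xi : \xi<\mu_n\rangle$ of infinite sets such that each $A(n)$,
$A\in\cA$, almost contains one of its terms. If the sets $A(n)$ have an infinite
pseudo-intersection, take $\mu_n=1$. Otherwise, take $\mu_n$ regular and
uncountable. By Lemma \ref{chain}, applied to complements, $\mu_n\ne\kappa$.

The sequence $\langle\mu_n : n\in\N\rangle$ belongs to some $V_{\gamma_0}$ with
$\gamma_0<\kappa$. In $V_{\gamma_0}$, fix nice names for the sets $D^n_\xi$. Each is
a name for a proper initial segment of the remaining iteration. Since $\mu_n$ is $1$
or a regular cardinal other than $\kappa$, we can choose in $V_{\gamma_0}$ cofinal
sets $Z_n\sbst\mu_n$ such that, for each $n$, one initial segment works for all
$\xi\in Z_n$. Hence there is $\gamma$ with $\gamma_0\le\gamma<\kappa$ and
$$\langle D^n_\xi : n\in\N,\ \xi\in Z_n\rangle\in V_\gamma.$$

Let $A\in\cA$, and choose $\xi_n<\mu_n$ with $D^n_{\xi_n}\as A(n)$. By the countable
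chain condition, there is a sequence $\langle\zeta_n : n\in\N\rangle\in V_{\gamma_0}$
with $\xi_n\le\zeta_n\in Z_n$. Then $\langle D^n_{\zeta_n} : n\in\N\rangle\in V_\gamma$,
and there is $h\in\NN$ with $D^n_{\zeta_n}\sm h(n)\sbst A(n)$ for all $n$. By Lemma
\ref{cohen}, for all but countably many $\beta$ there is $n$ with
$c_{\gamma,\beta}(n)\in A(n)$. Since $|\cA|<\lambda$, a single $\beta$ works for all
$A\in\cA$.
\end{proof}

\section{New implications and nonimplications}\label{summary}

Table \ref{entries} lists the $55$ entries left open in Table 1 of \cite{MST}. A pair
$(i,j)$ stands for the assertion that property $(i)$ implies property $(j)$. Each
row follows from the result named in it and the arrows of Figure \ref{diagram}. The
mark $\checkmark$ means provable in ZFC, and $\times$ means false under CH.

\begin{table}[!ht]
{\small
\begin{tabular}{|l|c|p{8.2cm}|r|}
\hline
Result & & Entries & Count\\
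\hline\hline
Peng \cite{Peng} & $\checkmark$ & $(18,13)$ & 1\\
Peng \cite{Peng} & $\times$ & $(20,13)$, $(20,15)$ & 2\\
\hline
Theorem \ref{s1}, Corollary \ref{gamma} & $\checkmark$ &
$(i,0)$ and $(i,18)$ for $i=1,5,9$; $(5,4)$, $(9,4)$, $(9,8)$ & 9\\
Theorem \ref{omtau} & $\checkmark$ & $(16,j)$ for $j=2,3,6,7,10,11$ & 6\\
Theorem \ref{sfinTT} & $\checkmark$ & $(14,2)$, $(14,3)$ & 2\\
Theorem \ref{ufin} & $\checkmark$ & $(19,13)$ & 1\\
Theorem \ref{blocks} & $\times$ &
$(i,j)$ for $i=12,14,16$ and $j=0,1,18$; $(16,j)$ for $j=4,5,8,9$ & 13\\
Theorem \ref{sierp} & $\times$ &
$(i,j)$ for $i=4,5,6$ and $j=10,11,17$; $(7,11)$, $(14,17)$, $(15,17)$ & 12\\
Theorem \ref{trees} & $\times$ & $(i,15)$ for $i=0,1,2,12,13,18,19$ & 7\\
\hline
Open & \textbf{?} & $(12,2)$, $(12,3)$ & 2\\
\hline
\end{tabular}}
\medskip
\caption{The formerly undecided implications}\label{entries}
\end{table}

The classification is thus complete except for the last row.

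\begin{prob}
Is it provable in ZFC that $\sfin(\Gamma,\Tau)$ implies $\sone(\Gamma,\Omega)$, or at
least $\sone(\Gamma,\cO)$?
\end{prob}

By Proposition \ref{nonhur} and Corollary \ref{miller}, a counterexample to either
implication must be Hurewicz, and cannot be constructed in ZFC.

\end{document}
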